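# A Uniqueness Theorem for AdS/SYM Correspondence on the Coulomb Branch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the multi-centre D3-brane solutions are the only Poincaré-invariant solutions of Type IIB supergravity that have a complete transverse space, quantized flux, and source-free AdS$_5\times$S$^5$ asymptotics. All bosonic fields are allowed. We assume neither supersymmetry nor any particular topology or horizon structure. With $N$ units of flux, the space of solutions is exactly the Coulomb branch of $SU(N)$ super Yang-Mills theory. The proof also classifies the corresponding M2-brane and M5-brane backgrounds.

## 1 Introduction

In the AdS/CFT correspondence [1], the Coulomb branch of ${\cal N}=4$ super Yang-Mills theory (SYM) is described by D3-branes in the bulk of AdS$_5\times$S$^5$ [1, 2]. Wu [3] studied this description at finite $N$. He argued that the number $M$ of bulk branes must satisfy $M\le N-1$, as the gauge theory requires, because holography should fail once the five-form flux is used up. He also pointed out a duality exchanging $M$ and $N-M$. The correspondence was developed further in [4, 5], and Skenderis and Taylor [6] matched the expectation values of all chiral primaries.

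These works start from the multi-centre ansatz. They show that each vacuum of SYM has a geometry, but not that the bulk theory has no other vacua. A priori, the bulk could contain anti-branes in equilibrium, three-form flux, a varying dilaton, non-trivial cycles, or throats leading to other AdS$_5$ solutions. Classifications based on Killing spinors [7] do not settle the question, since they assume supersymmetry.

In this letter we prove the converse statement. To our knowledge, the closest earlier results are the uniqueness theorems for non-extremal black holes and branes [8] and for extremal Einstein-Maxwell black holes [9, 10, 11]. The latter concern asymptotically flat spaces and rely on regular horizons or cylindrical ends. Lucietti [10] raised the problem of extending his result to branes. Our theorem covers all bosonic fields of Type IIB and eleven-dimensional supergravity, and it replaces the horizon analysis by completeness alone.

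The proof follows a field theory argument: a Poincaré-invariant state of a conformal theory has zero energy, and so must be supersymmetric. We use the combination of field equations introduced by Giddings, Kachru and Polchinski [12], and Witten's spinor method [13], which was applied to brane energy bounds in [14]. The main new steps are two. The unwarped transverse metric is shown to obey an inequality of the type Schoen and Yau found for the Jang equation [15]. A weighted estimate then allows the Dirac equation to be solved in this metric, although the metric is incomplete.

Section 2 states and proves the theorem. Section 3 derives the finite $N$ bound, the duality of [3] and the moduli space, and discusses the hypotheses.

## 2 The Coulomb Branch from Supergravity

### 2.1 Poincaré-Invariant Backgrounds and the Theorem

We treat D3-, M2- and M5-branes together. Spacetime is $\mathbb R^{1,p}\times X$, where $X$ is a connected spin $n$-manifold without boundary, and

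$$(p,n)=(3,6),\ (2,8),\ (5,5),\qquad \frac1{p+1}+\frac1{n-2}=\frac12 .$$

Every metric invariant under the Poincaré group of $\mathbb R^{1,p}$ can be written as

$$ds^2=H^{-2/(p+1)}dx_\parallel^2+g,\qquad g=H^{s}h,\qquad s=\frac{2}{n-2}. \tag{1}$$

Here $H>0$, $g$ is the physical transverse metric, and $h$ is the unwarped one. All fields are smooth on $X$. Unless indicated otherwise, norms, derivatives, Hodge duals and integrals refer to $h$. The squared norm of a $k$-form includes the factor $1/k!$.

The remaining invariant fields are described by a one-form $b$, a form $K$ of degree $n/2$, and a tensor $P\ge0$ on $X$:

- **D3.** $F_5=(1+*_{10})\,H^{-1}b\wedge{\rm vol}_\parallel$, $\;K=G_3/\sqrt{{\rm Im}\,\tau}$, and $P={\rm Re}(d\tau\otimes d\bar\tau)/2({\rm Im}\,\tau)^2$. Here $\tau$ is the axio-dilaton and $G_3=F_3-\tau H_3$.
- **M2.** $F_4=H^{-1}b\wedge{\rm vol}_\parallel+K$ and $P=0$.
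- **M5.** $F_4=H*b$, with $K=0$ and $P=0$.

Split $K=K^++K^-$ into eigenforms of $*$, and define

$$a=-d\ln H,\qquad c=a-b,\qquad w_\pm=\frac{|K^\pm|^2}{2H},\qquad w=w_++w_- ,$$

$$\Theta_{ij}=\frac1{2H}\Big({\rm Re}\,\iota_iK\cdot\iota_j\bar K-\tfrac12|K|^2h_{ij}\Big).$$

The tensor $\Theta$ is traceless because $K$ has degree $n/2$. Its norm is bounded by a constant times $w$.

With spacetime norms, the Einstein equations of the two theories are

$$R_{AB}=P_{AB}+\tfrac14\iota_AF_5\cdot\iota_BF_5+\tfrac12\big({\rm Re}\,\iota_AK\cdot\iota_B\bar K-\tfrac14|K|^2g_{AB}\big),$$

$$R_{AB}=\tfrac12\big(\iota_AF_4\cdot\iota_BF_4-\tfrac13|F_4|^2g_{AB}\big).$$

Evaluating both sides on (1) gives, in all three cases,

$$R_{\mu\nu}=-\frac{H^{-s}}{p+1}({\rm div}\,a)\,g_{\mu\nu}=-\frac{H^{-s}}{p+1}(|b|^2+w)\,g_{\mu\nu},$$

$$R_{ij}={\rm Ric}(h)_{ij}-\tfrac12a_ia_j+\frac{{\rm div}\,a}{n-2}h_{ij}=-\tfrac12b_ib_j+P_{ij}+\Theta_{ij}+\frac{|b|^2+w}{n-2}h_{ij}.$$

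The equation for the brane flux is $d(H*b)=\frac12(|K^+|^2-|K^-|^2)\,{\rm vol}_h$. Its sign fixes which eigenform is called $K^+$. We therefore have

$${\rm div}\,a=|b|^2+w_++w_-, \tag{2}$$

$${\rm div}\,b=a\cdot b+w_+-w_-, \tag{3}$$

$${\rm Ric}(h)=\tfrac12(a\otimes a-b\otimes b)+P+\Theta. \tag{4}$$

For D3-branes, the difference of (2) and (3) is the equation of [12]. It reads ${\rm div}\,c=-b\cdot c+2w_-$. The trace of (4) gives the scalar curvature of $h$ as $R=\frac12|c|^2+b\cdot c+{\rm tr}P$. Eliminating $b\cdot c$, we obtain the identity on which the proof rests:

$$R+{\rm div}\,c=\tfrac12|c|^2+2w_-+{\rm tr}P. \tag{5}$$

**Definition.** A solution is a *vacuum* if it satisfies the following two conditions.

(i) The metric $g$ is complete.

(ii) A closed subset $E\subset X$ is diffeomorphic to $\{y\in\mathbb R^n:\ r=|y|\ge r_0\}$, and on it, for some $L>0$ and $q>(n-2)/2$,

$$\begin{gathered}h_{ij}=\delta_{ij}+O_2(r^{-q}),\qquad H=(L/r)^{n-2}\big(1+O_1(r^{-2})\big),\\ |c|^2+w+{\rm tr}P=O(r^{-2-2q}),\qquad c=o(r^{3-n}).\end{gathered} \tag{6}$$

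The notation $O_k$ means that $k$ derivatives obey the corresponding bounds. The last condition in (6) follows from the preceding one except for M2-branes.

Condition (i) excludes singularities at finite distance. It allows arbitrary topology and any number of further ends. In particular, it allows all AdS throats, warped or not, since these are infinitely long.

Condition (ii) expresses that no sources are turned on at the AdS boundary. For D3-branes, the expectation value of a scalar operator of dimension $\Delta$ perturbs AdS$_5\times$S$^5$ at relative order $r^{-\Delta}$, and its source does so at order $r^{\Delta-4}$. The only such operators with $\Delta<3$ are the chiral primaries with $\Delta=2$ [16]. Their expectation values appear as the quadrupole of $H$ and change neither $h$ nor $c$ [6]. Thus (6) with $2<q\le3$ admits all normalizable modes. For M2-branes, the extra condition on $c$ removes the sources of the dimension one scalars.

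We call a vacuum *quantized with $N$ units* if the Page flux through every closed hypersurface of $X$ is an integer, and equals $N$ on the large spheres in $E$. We use this only after showing that $K=0$, when the Page flux is a fixed multiple of the flux of $H*b$. Put $\ell^{n-2}=L^{n-2}/N$.

**Theorem.** *In every vacuum, $K=0$, $b=-d\ln H$, and $\tau$ is constant. The space $(X,h)$ is isometric to $\mathbb R^n\setminus\Lambda$, where $\Lambda$ is compact and totally disconnected. In Euclidean coordinates $\vec U$,*

$$H(\vec U)=\int\frac{d\mu(\vec W)}{|\vec U-\vec W|^{n-2}} \tag{7}$$

*for a positive measure $\mu$ with support $\Lambda$ and total mass $L^{n-2}$.*

*If the vacuum is quantized with $N$ units, then $\Lambda$ is finite and*

$$H=\sum_{i=1}^k\frac{N_i\,\ell^{n-2}}{|\vec U-\vec W_i|^{n-2}},\qquad N_i\in\mathbb Z_{>0},\qquad \sum_iN_i=N. \tag{8}$$

*Conversely, each function (8) defines a quantized vacuum.*

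The converse is immediate. The multi-centre backgrounds solve the field equations, and each centre is a cylindrical end of $g$. Condition (6) holds with $h=\delta$ and $c=0$ if $y$ is measured from the centre of mass. The rest of this section proves the direct statement.

### 2.2 Vanishing of the Energy

Let $m(r)=\oint_{S_r}(\partial_jh_{ij}-\partial_ih_{jj})\,\nu^i$ be the ADM integral of $h$, where $\nu$ is the outward normal. In view of (5), the energy is measured by $m(r)$ plus the flux of $c$. The first lemma is the bulk form of the tracelessness of the stress tensor.

**Lemma 1.** *As $r\to\infty$, $\;m(r)+\oint_{S_r}c\cdot\nu\to0$.*

*Proof.* We use the expression for the mass in terms of the Einstein tensor $\cal G$ of $h$ (see [17]), and include its short derivation. Extend $h-\delta$ smoothly to all of $\mathbb R^n$, and let ${\cal G}^{(1)}$ be the linearized Einstein tensor. It is divergence-free, and its trace is $-\frac{n-2}2\partial_i(\partial_jh_{ij}-\partial_ih_{jj})$. The divergence theorem gives

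$$\oint_{S_r}{\cal G}^{(1)}_{ij}y^i\nu^j=-\frac{n-2}2\,m(r).$$

By (6), ${\cal G}-{\cal G}^{(1)}=O(r^{-2-2q})=o(r^{-n})$. Hence

$$\oint_{S_r}r\,{\cal G}_{rr}=-\frac{n-2}{2}\,m(r)+o(1).$$

On the other hand, (4) and (6) give ${\rm Ric}(h)=\frac12(a\otimes c+c\otimes a)+o(r^{-n})$. We also have $a=(n-2)\,dr/r+O(r^{-3})$ and $c=o(r^{3-n})$. It follows that

$${\cal G}_{rr}=\frac{n-2}{2r}\,c_r+o(r^{-n}).$$

Comparing the last two formulas proves the lemma. ∎

### 2.3 Argument *à la* Witten

Let $D$ be the Dirac operator of $h$. The metric $h$ is in general incomplete, so the usual existence theory for $D$ does not apply. The next lemma uses the completeness of $g$ instead.

**Lemma 2.** *If $\phi\in L^2(X,h)$ and $D\phi=0$, then $\phi=0$.*

*Proof.* By elliptic regularity $\phi$ is smooth. Put $f=|\phi|$. At a point where $df\ne0$, choose an orthonormal frame with $e_1$ along $df$. The equation $D\phi=0$ gives

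$$|df|^2\le|\nabla_1\phi|^2\le(n-1)\sum_{i>1}|\nabla_i\phi|^2 .$$

This yields the refined Kato inequality $|\nabla\phi|^2\ge\frac n{n-1}|df|^2$.

Equations (2) and (4) imply $R\ge\frac12(|a|^2-{\rm div}\,a)$. The Lichnerowicz formula therefore gives

$$\tfrac12\Delta f^2=|\nabla\phi|^2+\tfrac14Rf^2\ \ge\ \tfrac n{n-1}|df|^2+\tfrac18\big(|a|^2-{\rm div}\,a\big)f^2 .$$

Multiply by $H^{-s}\chi^2$, where $\chi$ is Lipschitz with compact support. Integrate the terms containing $\Delta f^2$ and ${\rm div}\,a$ by parts, using $dH^{-s}=sH^{-s}a$. The result is

$$\int H^{-s}\chi^2\,Q\ \le\ -\int H^{-s}\chi f\,d\chi\cdot\big(2\,df+\tfrac14fa\big), \tag{9}$$

where

$$Q=\frac n{n-1}|df|^2+\Big(s+\frac14\Big)fa\cdot df+\frac{1+s}8|a|^2f^2 .$$

As a quadratic form in $(df,fa)$, $Q$ is positive definite if $(s+\frac14)^2<\frac{n(1+s)}{2(n-1)}$. For $n=5,6,8$ this condition reads

$$\tfrac{121}{144}<\tfrac{25}{24},\qquad \tfrac9{16}<\tfrac9{10},\qquad \tfrac{49}{144}<\tfrac{16}{21},$$

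so it holds in each case. Applying the Cauchy-Schwarz inequality to (9), we obtain

$$\int H^{-s}\chi^2\big(|df|^2+|a|^2f^2\big)\le C\int H^{-s}|d\chi|^2f^2=C\int|d\chi|_g^2\,f^2 .$$

Since $g$ is complete, there are cutoffs $\chi_j$ that equal 1 on an exhaustion of $X$ and satisfy $|d\chi_j|_g\le1/j$. For these the right side tends to zero, so $df=0$. The end $E$ has infinite volume and $f\in L^2$, so $f=0$. ∎

**Lemma 3.** *The metric $h$ is flat, and $c=0$, $w_-=0$, $P=0$.*

*Proof.* Choose a spinor $\psi_0$ supported in $E$ that, for large $r$, equals a constant $\epsilon\ne0$ in the asymptotically Cartesian spin frame. Let $\psi=\psi_0+\xi$, with $\xi$ smooth and compactly supported. Let $X_r$ denote $X$ with the region $|y|>r$ removed. Witten's identity [13, 18] is

$$\int_{X_r}\Big(|\nabla\psi|^2+\tfrac14R|\psi|^2-|D\psi|^2\Big)=\tfrac14|\epsilon|^2m(r)+o(1).$$

No other boundary terms arise, because $\psi$ vanishes outside the union of $E$ and a compact set.

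Substitute (5) and integrate ${\rm div}\,c$ by parts. By Lemma 1 the two boundary terms cancel as $r\to\infty$, leaving

$$\int|D\psi|^2=\int\Big[|\nabla\psi|^2+\tfrac14c\cdot d|\psi|^2+\big(\tfrac18|c|^2+\tfrac12w_-+\tfrac14{\rm tr}P\big)|\psi|^2\Big].$$

All the integrals converge by (6). The cross term satisfies

$$\tfrac14\big|c\cdot d|\psi|^2\big|\le\tfrac12|c||\psi||\nabla\psi|\le\tfrac23|\nabla\psi|^2+\tfrac3{32}|c|^2|\psi|^2 .$$

Therefore

$$\int|D\psi|^2\ge\int\Big[\tfrac13|\nabla\psi|^2+\big(\tfrac1{32}|c|^2+\tfrac12w_-+\tfrac14{\rm tr}P\big)|\psi|^2\Big]. \tag{10}$$

An $L^2$ spinor orthogonal to all the $D\xi$ is harmonic, and so vanishes by Lemma 2. The spinors $D\xi$ are thus dense in $L^2$. Since $D\psi_0=O(r^{-1-q})$ lies in $L^2$, we can choose $\xi_j$ with $D(\psi_0+\xi_j)\to0$ in $L^2$. By (10), $\nabla\xi_j\to-\nabla\psi_0$ in $L^2$.

For compactly supported $\xi$, the Hardy inequality on the end gives

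$$\int_E\frac{|\xi|^2}{r^2}\le C\int_E|\nabla\xi|^2 .$$

It requires no condition on $\partial E$. Together with the Poincaré inequality on connected compact domains, it shows that $\xi_j$ converges in $W^{1,2}_{\rm loc}$ to a spinor $\xi_\infty$ with $\xi_\infty/r\in L^2(E)$.

The spinor $\psi_0+\xi_\infty$ is parallel. It is non-zero because $\psi_0/r\notin L^2(E)$, and so it vanishes nowhere. Passing to the limit in (10) gives $c=0$, $w_-=0$ and $P=0$.

Finally, let $\epsilon$ run over a basis. The resulting parallel spinors are linearly independent, again because a non-zero constant divided by $r$ is not in $L^2(E)$. They trivialize the spinor bundle, so $h$ is flat. ∎

Thus $\tau$ is constant and $b=a$. Equation (2) becomes

$$\Delta H=-\tfrac12|K^+|^2\le0. \tag{11}$$

### 2.4 The Global Structure

A flat incomplete manifold need not be a subset of Euclidean space. To show that ours is, we use the following theorem of Schoen and Yau [19], completed by Lesourd, Unger and Yau [20] and by Chodosh and Li [21, Corollary 4].

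> **Liouville theorem.** Let $(Y,g)$ be a complete Riemannian manifold of dimension $n\ge3$ with non-negative scalar curvature, and let $\Phi:Y\to S^n$ be a conformal map. Then $\Phi$ is injective, and $\partial\Phi(Y)$ has zero Newtonian capacity.

We also use three classical facts [22]. A closed set of zero capacity has measure zero and does not disconnect a domain. A positive superharmonic function extends superharmonically across such a set. A positive superharmonic function on $\mathbb R^n$ that vanishes at infinity is the Newtonian potential of a positive measure.

**Lemma 4.** *The space $(X,h)$ is isometric to $\mathbb R^n\setminus\Lambda$, with $\Lambda$ compact and of zero capacity. Moreover $K=0$, and (7) holds with $\mu$ a positive measure on $\Lambda$ of mass $L^{n-2}$.*

*Proof.* The universal cover $\hat X$ is flat and simply connected, so there is a local isometry $\Phi:(\hat X,h)\to\mathbb R^n$. By (11), $H^{1/2}$ is superharmonic. The complete metric $g=(H^{1/2})^{4/(n-2)}h$ therefore has non-negative scalar curvature. By the Liouville theorem, $\Phi$ is injective and the boundary of its image has zero capacity. This boundary does not disconnect $\mathbb R^n$. Hence $\Phi(\hat X)=\mathbb R^n\setminus\Lambda$, with $\Lambda$ closed and of zero capacity.

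The end $E$ is simply connected, so it has one lift to $\hat X$ for each element of $\pi_1(X)$. On any lift, the one-forms $d\Phi^i$ are parallel, and the Christoffel symbols are $O(r^{-1-q})$. Integrating gives

$$\partial\Phi/\partial y={\cal O}+O(r^{-q}),\qquad \Phi={\cal O}y+o(r),$$

with $\cal O$ a constant orthogonal matrix. So $\Phi$ is proper on the lift. Outside a sufficiently large ball, the image of the lift is non-empty, open and closed. It therefore contains the whole exterior of that ball.

Since $\Phi$ is injective, there can be only one lift. Hence $\hat X=X$ and $\Lambda$ is compact. We set $\vec U={\cal O}^{-1}\Phi$. Then $|\vec U|^{n-2}H\to L^{n-2}$ at infinity.

Now extend $H$ superharmonically across $\Lambda$. It is the potential (7) of a positive measure $\mu$ on $\mathbb R^n$, and its behaviour at infinity gives $\mu(\mathbb R^n)=L^{n-2}$. By (11), the density of $\mu$ on $X$ is a positive constant times $|K^+|^2$. It follows that $K=K^+$ lies in $L^2(\mathbb R^n)$.

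Because $\tau$ is constant, the Bianchi identity gives $dK=0$ on $X$. Because $\Lambda$ has zero capacity, there are smooth compactly supported functions $\eta_j$, equal to 1 near $\Lambda$, with $d\eta_j\to0$ in $L^2$. By the Sobolev inequality, $\eta_j\to0$ in $L^2_{\rm loc}$. For any test form $\omega$ on $\mathbb R^n$,

$$0=\int K\wedge d\big((1-\eta_j)\omega\big)\longrightarrow\int K\wedge d\omega .$$

So $K$ is closed on all of $\mathbb R^n$ as a distribution. It is also co-closed, being an eigenform of $*$. Its components are then square-integrable harmonic functions on $\mathbb R^n$, and so vanish. Thus $K=0$ and $\mu$ is carried by $\Lambda$. ∎

It remains to determine $\Lambda$. We do so by estimating the potential along rays, a method used for complete conformal metrics in [23].

**Lemma 5.** *The set $\Lambda$ is totally disconnected and equals the support of $\mu$.*

*Proof.* We first show that

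$$\sup_{t>0}\ \frac{\mu(B_t(\vec W))}{t}=\infty\qquad\text{for every }\vec W\in\Lambda. \tag{12}$$

Suppose instead that $\mu(B_t(\vec W))\le At$ for all $t$. The mean of $H$ over the sphere of radius $t$ about $\vec W$ is

$$\int\max(t,|\vec W-\vec W'|)^{2-n}d\mu(\vec W')=(n-2)\int_t^\infty\frac{\mu(B_u(\vec W))}{u^{n-1}}\,du\le Ct^{3-n}.$$

By Jensen's inequality, the mean of $H^{1/(n-2)}$ is at most $C't^{-(n-3)/(n-2)}$, which is integrable at $t=0$. Fix $t_1$ so that $\Lambda$ lies in the open ball $B_{t_1}(\vec W)$. By Fubini's theorem there is a unit vector $\vec e$ with

$$\int_0^{t_1}H^{1/(n-2)}(\vec W+t\vec e)\,dt<\infty .$$

Follow this ray inward from $t_1$ until it first meets $\Lambda$. The resulting path leaves every compact subset of $X$ and has finite $g$-length. This contradicts completeness, and proves (12).

By (12), every point of $\Lambda$ lies in the support of $\mu$. Now suppose that a connected component of $\Lambda$ has more than one point. Its orthogonal projection onto some line is an interval $I$ of positive length. Push $\mu$ forward to this line. The Hardy-Littlewood maximal function of a finite measure is finite almost everywhere, so it is finite at some point of $I$. Any point of $\Lambda$ above that point violates (12). ∎

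*End of the proof of the Theorem.* Lemmas 3–5 prove the first part. Suppose now that the vacuum is quantized. Let $\Lambda'$ be a non-empty subset of $\Lambda$ that is both open and closed in $\Lambda$. Choose a closed hypersurface in $X$ enclosing $\Lambda'$ and no other point of $\Lambda$.

By Gauss's law, the flux of $H*b=-*dH$ through this hypersurface is $\mu(\Lambda')/\ell^{n-2}$ units. This number is an integer, and it is positive by Lemma 5. So $\mu(\Lambda')\ge\ell^{n-2}$.

A compact totally disconnected set with more than $N$ points can be partitioned into $N+1$ such subsets. That would give $\mu(\Lambda)\ge(N+1)\ell^{n-2}$, which is false. Hence $\Lambda$ has at most $N$ points, each carrying a positive integer multiple of $\ell^{n-2}$. This is (8). ∎

## 3 D3-Branes in AdS$_5$ and the Moduli Space at Finite $N$

We first return to the bound of [3]. There, one throat is regarded as the horizon of AdS$_5$, and the others are counted as branes in the bulk.

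**Corollary 1.** *A Type IIB vacuum quantized with $N$ units preserves at least sixteen supercharges. It has exactly one AdS boundary and between $1$ and $N$ other ends. Each of these is an AdS$_5\times$S$^5$ throat with positive flux. Whichever throat is regarded as the horizon, the number of bulk branes satisfies $0\le M\le N-1$, and every such value occurs.*

*Proof.* The solutions (8) are half-supersymmetric, and near $\vec W_i$ they approach AdS$_5\times$S$^5$ with $N_i\ge1$ units of flux. If the $i$th throat is the horizon, then $M=N-N_i$. ∎

The bound thus follows from the field equations and flux quantization, with no appeal to holography. One can formally obtain $M=N$ by placing the origin of $\vec U$ at a regular point, but this only rewrites one of the same solutions. No choice of origin gives $M>N$. Corollary 1 also shows that, within this class, expectation values alone cannot drive a flow to a different AdS$_5$ solution or end the geometry in a smooth cap.

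Next we count vacua. We identify two vacua if they are related by a diffeomorphism of the transverse space whose derivative in the coordinates $y$ tends to the identity at infinity. Rotations of the boundary S$^5$ are global symmetries and are not divided out.

**Corollary 2.** *For fixed $\tau$, the Type IIB vacua quantized with $N$ units are in one-to-one correspondence with*

$${\rm Sym}^N(\mathbb R^6)\big/\text{translations},$$

*which is the Coulomb branch of ${\cal N}=4$ $SU(N)$ SYM. For M2-branes and M5-branes the same holds with $\mathbb R^8$ and $\mathbb R^5$ in place of $\mathbb R^6$.*

*Proof.* The coordinates $\vec U$ of Lemma 4 satisfy $\partial\vec U/\partial y\to1$. This fixes them up to a translation. A vacuum therefore determines the points $\vec W_i$, with multiplicities $N_i$, up to a common translation. By (8), these data determine the vacuum. On the SYM side, six commuting traceless Hermitian matrices, up to conjugation, are $N$ unordered points of $\mathbb R^6$ with centre of mass zero. ∎

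The duality of [3] relates $M$ branes at $\vec W$ to $N-M$ branes at $-\vec W$. The two configurations are the same point of this moduli space. Corollary 2 shows that translations and relabellings of the centres are the only identifications.

The theorem also settles a question about anti-branes that probe arguments leave open. An anti-D3 probe in (8) has a potential proportional to $H^{-1}$. In pure AdS$_5$ it always falls towards the horizon, as noted in [3]. Midway between two equal stacks, however, it feels no force, which suggests an unstable static solution. Corollary 1 shows that no such solution exists with the anti-branes forming a throat.

Smeared anti-branes are excluded as well. Smooth, compactly supported distributions of D3-branes and anti-D3-branes change (2)–(4) only by adding non-negative terms to $w_+$ and $w_-$, respectively. The proofs of Lemmas 1–3 are unaffected, and the conclusion $w_-=0$ forces the anti-brane density to vanish.

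Finally, completeness cannot be dropped. The dilaton flows of [24, 25] are Poincaré invariant and satisfy (6), but they have varying $\tau$, break supersymmetry, and end on a singularity at finite distance. Our result is a theorem of two-derivative supergravity. It does not address which finite-distance singularities string theory resolves, and a throat with small $N_i$ represents its branes only formally. Within that theory, the complete vacua with $N$ units of flux are exactly those predicted by the $SU(N)$ gauge theory.

## References

[1] J. Maldacena, Adv. Theor. Math. Phys. **2** (1998) 231, hep-th/9711200.

[2] M. R. Douglas and W. Taylor, *Branes in the bulk of anti-de Sitter space*, hep-th/9807225.

[3] Y.-Y. Wu, *A note on AdS/SYM correspondence on the Coulomb branch*, hep-th/9809055.

[4] P. Kraus, F. Larsen and S. P. Trivedi, JHEP **03** (1999) 003, hep-th/9811120.

[5] I. R. Klebanov and E. Witten, Nucl. Phys. B **556** (1999) 89, hep-th/9905104.

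[6] K. Skenderis and M. Taylor, *Holographic Coulomb branch vevs*, hep-th/0604169.

[7] U. Gran, J. Gutowski and G. Papadopoulos, *Classification, geometry and applications of supersymmetric backgrounds*, arXiv:1808.07879.

[8] G. W. Gibbons, D. Ida and T. Shiromizu, Phys. Rev. D **66** (2002) 044010, hep-th/0206136.

[9] P. T. Chruściel and P. Tod, Commun. Math. Phys. **271** (2007) 577, gr-qc/0512043.

[10] J. Lucietti, *All higher-dimensional Majumdar-Papapetrou black holes*, arXiv:2009.05358.

[11] S. Hirsch and Y. Zhang, *Classification of maximally charged black holes*, arXiv:2608.24843.

[12] S. B. Giddings, S. Kachru and J. Polchinski, Phys. Rev. D **66** (2002) 106006, hep-th/0105097.

[13] E. Witten, Commun. Math. Phys. **80** (1981) 381.

[14] G. W. Gibbons, G. T. Horowitz and P. K. Townsend, Class. Quant. Grav. **12** (1995) 297, hep-th/9410073.

[15] R. Schoen and S.-T. Yau, Commun. Math. Phys. **79** (1981) 231.

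[16] H. J. Kim, L. J. Romans and P. van Nieuwenhuizen, Phys. Rev. D **32** (1985) 389.

[17] P. Miao and L.-F. Tam, Proc. Amer. Math. Soc. **144** (2016) 753.

[18] R. Bartnik, Commun. Pure Appl. Math. **39** (1986) 661.

[19] R. Schoen and S.-T. Yau, Invent. Math. **92** (1988) 47.

[20] M. Lesourd, R. Unger and S.-T. Yau, *Positive scalar curvature on noncompact manifolds and the Liouville theorem*, arXiv:2009.12618.

[21] O. Chodosh and C. Li, Ann. of Math. **199** (2024) 707, arXiv:2008.11888.

[22] D. H. Armitage and S. J. Gardiner, *Classical Potential Theory*, Springer (2001), Chapters 4 and 5.

[23] S. Ma and J. Qing, Anal. PDE **18** (2025) 773.

[24] A. Kehagias and K. Sfetsos, Phys. Lett. B **454** (1999) 270, hep-th/9902125.

[25] S. S. Gubser, *Dilaton-driven confinement*, hep-th/9902155.
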